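\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\Zspace}{\mathbb{Z}}
\newcommand{\Sspace}{\mathbb{S}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Acat}{\mathsf{A}}
\newcommand{\st}{\mathsf{st}\,}
\newcommand{\define}[1]{\textbf{#1}}

\newtheoremstyle{upright}{7pt}{7pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{upright}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{corr}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\title{A Short Proof of Bisheaf Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the stability theorem of MacPherson and Patel
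for the bisheaf of a constructible map to a compact oriented manifold.
Lebesgue's covering lemma takes the place of their comparison of two triangulations,
and a single construction produces both maps in the theorem.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In this paper, we look at what happens to the fibers of a map $f : X \to M$ to a manifold
when $f$ is replaced by a nearby map $g$.
The homology of a fiber may disappear altogether.
MacPherson and Patel \cite{MP} found a part of it that survives, the persistent local system.
They extract it from an object called the bisheaf of $f$, and they deduce its stability from
one theorem about bisheaves \cite[Theorem 9.1]{MP}.
Our purpose is to give that theorem a simpler proof.

\paragraph{Conventions.}
Throughout, $M$ is a compact oriented $m$-manifold without boundary, and $X$ is locally compact,
Hausdorff, and second countable.
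Homology is singular with integer coefficients, and the degree $j$ is arbitrary but fixed.
A \emph{region} is a nonempty path-connected open subset of $M$.

\paragraph{Bisheaves.}
A constructible map $f$ comes with a basis of regions, which we call $f$-basic.
Over such a region $B$, the bisheaf $\F$ of $f$ is the homomorphism
$$\F(B) : \Hg_{j+m}\big(X, X - f^{-1}B\big) \to \Hg_j\big(f^{-1}B\big)$$
given by capping with the orientation of $M$.
Over other regions, its source is a limit of these groups and its target is a colimit.
To map $\F$ to the bisheaf $\G$ of $g$ is to factor every $\F(U)$ through $\G(U)$ in a compatible way.

\paragraph{Stability.}
There may be no such map, however close $g$ is to $f$ (see Example \ref{ex:margin}).
The theorem says that there is one after $\F$ is pulled back along the \emph{dilation}
$\Sigma : M \to M$ of a triangulation.
That is, for all constructible $g$ in a neighborhood of $f$, there are canonical maps
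$$\F \leftarrow \Sigma^\star \F \to \G .$$

The proof in \cite{MP} takes a triangulation whose open stars fit inside suitable $f$-basic regions.
It takes a second triangulation for $g$, subdivides it against the second subdivision of the first,
and defines the right-hand map from choices made simplex by simplex.
The compatibility of the result with restrictions and with cap products is not verified in detail there.
The left-hand map is constructed separately.
We know of no other proof.
The later papers \cite{NP, OS} work with bisheaves on a fixed cell complex.

\paragraph{Interleavings and Cap Products.}
As in \cite{MP}, our maps come from inclusions $g^{-1}V \subseteq f^{-1}B$.
Such inclusions underlie the stability of persistent homology \cite{CSEH}.
Proposition \ref{prop:interleaving} below is modeled on the interleavings of sheaves
studied by Curry \cite{Curry} and by Kashiwara and Schapira \cite{KS}.
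To compare cap products we use a small homotopy, as Franek and Kr\v{c}\'al \cite{FK}
do for maps to $\Rspace^n$; they credit this use of the cap product to Patel.
The formula for our homotopy is Milnor's \cite{Milnor}, and nesting neighborhoods by Lebesgue
numbers is an old device of \v{C}ech theory.
Our contribution is the way these ideas are combined.

\paragraph{This paper.}
The proof has three steps:
\begin{enumerate}
\item Dilation leaves a margin of definite width around each open star;
see Proposition~\ref{prop:margin}.
\item An inclusion $g^{-1}V \subseteq f^{-1}B$ with room to spare factors $\F(B)$ through $\G(V)$;
see Proposition~\ref{prop:inclusion}.
\item Any fixed margin around a small $V$ has room for two nested $f$-basic regions.
The outer one defines a factorization, and the inner one shows that it is independent of the choice;
see Proposition~\ref{prop:interleaving}.
\end{enumerate}
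No triangulation is chosen for $g$, and the two stratifications are never compared.
Any triangulation that refines the stratification of $f$ will do.
The left-hand map is the case $g = f$ of the right-hand one.
From \cite{MP} we take only the definitions needed to state the theorem, which we recall in
Sections \ref{sec:bisheaves} and \ref{sec:dilation}.

\section{Bisheaves}
\label{sec:bisheaves}

A bisheaf has two halves that point in opposite directions.
In this section, we set up a language that handles both at once, and we recall the bisheaf of a map.

\begin{defn}
Let $\phi : \overline P \to \underline P$ and $\psi : \overline Q \to \underline Q$ be homomorphisms
of abelian groups.
An \define{arrow} $\alpha : \phi \to \psi$ is a pair of homomorphisms
$\overline\alpha : \overline P \to \overline Q$ and $\underline\alpha : \underline Q \to \underline P$
such that $\phi = \underline\alpha \circ \psi \circ \overline\alpha$.
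\end{defn}

Arrows compose componentwise.
Up to a choice of direction, they form the twisted arrow category of abelian groups \cite[\S IX.6]{MacLane}.
In these terms, \cite[Definition 5.1]{MP} reads as follows.

\begin{defn}
A \define{bisheaf} $\F$ consists of a sheaf $\overline\F$ and a cosheaf $\underline\F$ on $M$,
and a homomorphism $\F(U) : \overline\F(U) \to \underline\F(U)$ for each region $U$.
For regions $V \subseteq U$, the structure maps of $\overline\F$ and $\underline\F$ must form an arrow
$\F(U) \to \F(V)$, which we call \emph{restriction}.
A \define{bisheaf map} $\F \to \G$ is a sheaf map $\overline\F \to \overline\G$ and a cosheaf map
$\underline\G \to \underline\F$ that form an arrow $\F(U) \to \G(U)$ over each region $U$.
\end{defn}

\begin{prop}
\label{prop:gluing}
Let $\F$ and $\G$ be bisheaves, and let $\Acat$ be a basis of $M$ consisting of regions.
\begin{enumerate}
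\item[(a)] Let $V$ be a region.
Arrows $\phi \to \G(W)$, given for all $W \subseteq V$ in $\Acat$ and compatible with restriction,
are the restrictions of a unique arrow $\phi \to \G(V)$.
\item[(b)] Arrows $\F(W) \to \G(W)$, given for all $W$ in $\Acat$ and compatible with restriction,
extend to a unique bisheaf map $\F \to \G$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By the sheaf and cosheaf axioms, $\overline\G(V)$ is the limit of the $\overline\G(W)$ and
$\underline\G(V)$ is the colimit of the $\underline\G(W)$.
This determines $\overline\alpha$ and $\underline\alpha$.
Pick any one $W$, and let $r : \G(V) \to \G(W)$ be the restriction.
Then
$\underline\alpha \, \G(V) \, \overline\alpha
= (\underline\alpha \, \underline r) \, \G(W) \, (\overline r \, \overline\alpha) = \phi$.

(b) The same axioms extend the family uniquely to a sheaf map and a cosheaf map.
Over a region $V$, these form the arrow that (a) assigns to the composites $\F(V) \to \F(W) \to \G(W)$.
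\end{proof}

For $A \subseteq X$, write $\Hg_\ast(X|A)$ for $\Hg_\ast(X, X - A)$, and likewise for cohomology.
Let $Y \subseteq X$ be an open set containing the closure of $A$, and let $Z \supseteq A$.
Given $\mu \in \Hg_{j+m}(X|Z)$ and $\xi \in \Hg^m(X|A)$, restrict $\mu$ to $\Hg_{j+m}(X|A)$,
pass to the pair $(Y, Y-A)$ by excision, and take the cap product.
Call the result $\mu \frown_Y \xi \in \Hg_j(Y)$.
Naturality of the cap product \cite[\S 3.3]{Hatcher} gives two rules.
\begin{enumerate}
\item[(C1)] If $A \subseteq A' \subseteq Z$ and $Y$ contains the closure of $A'$, then
$\mu \frown_Y \xi$ is unchanged when $\xi$ is replaced by its image in $\Hg^m(X|A')$.
\item[(C2)] An inclusion of open sets $Y \subseteq Y'$ takes $\mu \frown_Y \xi$ to $\mu \frown_{Y'} \xi$.
\end{enumerate}

A Thom--Mather stratification of $M$ has a basis of regions, its \emph{basic opens}, each of which is
a tube around a ball in a stratum.
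A continuous map $f : X \to M$ is \emph{constructible} \cite[Definition 2.2]{MP} if, for some such
stratification, the homotopy types of $f^{-1}B$ and $(X, X - f^{-1}B)$ are preserved by inclusions of
basic opens around the same stratum.
We fix this stratification along with $f$ and call its basic opens \emph{$f$-basic}.
Let $o_p \in \Hg^m(M|p)$ be the generator given by the orientation at a point $p$.

\begin{defn}
\label{defn:bisheaf_of_map}
The \define{bisheaf of $f$} is the constructible bisheaf $\F$ whose value on an $f$-basic region $B$ is
$$\F(B) : \Hg_{j+m}\big(X|f^{-1}B\big) \to \Hg_j\big(f^{-1}B\big), \qquad
\mu \mapsto \mu \frown_{f^{-1}B} f^\ast o_p ,$$
where $p$ is any point of $B$.
Restrictions between $f$-basic regions are induced by inclusions.
\end{defn}

The point $p$ does not matter.
For $p$ in a small closed ball $D \subseteq B$, the classes $o_p$ have a common image in $\Hg^m(M|D)$.
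By (C1), the formula is therefore locally constant in $p$, and $B$ is connected.
In \cite[Example 5.3]{MP}, one caps instead with the pullback of the image of $o_p$ in $\Hg^m(M|B')$,
for a smaller basic open $B' \ni p$.
By (C1) again, this is the same homomorphism.

\section{Dilation}
\label{sec:dilation}

In this section, we recall dilation and measure the margin it leaves.
This is the only property of dilation that we will need.

Fix a constructible map $f$ with bisheaf $\F$.
By Goresky's theorem \cite{Goresky}, a Thom--Mather space has a triangulation in which every stratum
is a union of open simplices.
Let $K$ be any such triangulation for the stratification of $f$.
It is finite, and $\F$ is constructible with respect to it.
Embed $M$ in $\Rspace^N$ by the barycentric coordinates $t_v$, one for each vertex $v$ of $K$,
and measure distances with the norm $\| t \| = \sum_v |t_v|$.
For $V \subseteq M$ and $r > 0$, put
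$$V^r := \big\{ q \in M \;\big|\; \|q - p\| \leq r \text{ for some } p \in V \big\}.$$

A simplex of the first barycentric subdivision $K^1$ is a chain $c$ of simplices of $K$.
A simplex of the second subdivision $K^2$ is a nested sequence $\tau = [c_0 \subset \cdots \subset c_k]$
of such chains.
We write $\st$ for the open star of a simplex in its own complex.

\begin{defn}
The \define{dilation} \cite[Definition 8.1]{MP} is the simplicial map $\Sigma : K^2 \to K^1$
that takes the vertex $[c]$ to the barycenter of the smallest member $\min c$ of $c$.
\end{defn}

The open simplex $\Sigma(\tau)$ lies in the open simplex
$$\lambda(\tau) := \min c_0$$
of $K$, and $\tau \leq \tau'$ implies $\lambda(\tau) \leq \lambda(\tau')$.
A \emph{$K^2$-basic open} is a conical neighborhood $W \subseteq \st \tau_W$ along a simplex $\tau_W$ of $K^2$.
These regions form a basis, and $W' \subseteq W$ implies $\tau_W \leq \tau_{W'}$.

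\begin{defn}
The \define{dilated bisheaf} $\Sigma^\star \F$ is the $K^2$-constructible bisheaf with
$$\Sigma^\star \F(W) := \F\big( \st \lambda(\tau_W) \big)$$
for each $K^2$-basic open $W$, and with restrictions taken from $\F$.
\end{defn}

The definition in \cite[\S 8]{MP} has $\st \Sigma(\tau_W)$ in place of $\st \lambda(\tau_W)$.
Both stars are conical neighborhoods along the same simplex of $K$, so restriction identifies
the values of $\F$ on them.

\begin{prop}
\label{prop:margin}
If $0 < \delta < (m+1)^{-2}$, then $(\st \tau)^\delta \subseteq \st \lambda(\tau)$ for every simplex
$\tau$ of $K^2$.
\end{prop}
\begin{proof}
The star of $\lambda(\tau)$ is the set where $t_v > 0$ for all vertices $v$ of $\lambda(\tau)$.
So it is enough to show that $t_v \geq (m+1)^{-2}$ on $\st \tau$ for each such $v$.
A point of $\st \tau$ is a convex combination of vertices $[c]$ with $c \subseteq c_0$ or $c \supseteq c_0$.
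Such a chain $c$ shares a member $\sigma$ with $c_0$, and $v$ is a vertex of $\sigma$ because
$\sigma \geq \min c_0$.
The point $[c]$ is the average of at most $m+1$ barycenters.
One of them is the barycenter of $\sigma$, where $t_v \geq (m+1)^{-1}$.
\end{proof}

\section{Stability}
\label{sec:stability}

We now compare $\F$ with the bisheaf $\G$ of a second constructible map $g : X \to M$.
Say that $g$ is \emph{$\epsilon$-close} to $f$ if $\| f(x) - g(x) \| < \epsilon$ for all $x \in X$.
We begin with basic regions and then pass to arbitrary ones.

\begin{prop}
\label{prop:inclusion}
Let $g$ be $\epsilon$-close to $f$, where $\epsilon \leq 1$.
Let $V$ be $g$-basic and $B$ be $f$-basic with $V^\epsilon \subseteq B$.
Then $g^{-1}V \subseteq f^{-1}B$, and the two homomorphisms induced by this inclusion form an arrow
$\iota_{B,V} : \F(B) \to \G(V)$.
These arrows are compatible with restriction in $B$ and in $V$.
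\end{prop}
\begin{proof}
If $g(x) \in V$, then $f(x) \in V^\epsilon \subseteq B$.
Compatibility holds because all the homomorphisms involved are induced by inclusions.
It remains to compare the cap products.

Let $u$ be the coordinatewise minimum of $f$ and $g$.
Then $\|u\| = 1 - \frac12 \|f-g\| > 0$, so $w := u / \|u\|$ is continuous on $X$.
Each of $f$, $g$, and $w$ is at distance $\frac12 \|f - g\|$ from $u$, so $\|f - w\| < \epsilon$.
Moreover, $w(x)$ lies in every closed simplex of $K$ that contains $f(x)$ or $g(x)$.
Moving linearly from $f$ to $w$ and then to $g$ thus gives a homotopy in $M$ that stays
within $\epsilon$ of $f$.

Pick $p \in V$.
The set $A := f^{-1}\big(\{p\}^\epsilon\big)$ is closed and lies in $Y := f^{-1}B$.
On $X - A$ the homotopy avoids $p$, so $f$ and $g$ are homotopic as maps of pairs
$(X, X-A) \to (M, M-p)$.
Hence $f^\ast o_p$ and $g^\ast o_p$ have the same image in $\Hg^m(X|A)$.
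By (C1) and then (C2), every $\mu \in \overline\F(B)$ satisfies
\[
\F(B)\,\mu \;=\; \mu \frown_Y f^\ast o_p \;=\; \mu \frown_Y g^\ast o_p
\;=\; \underline\iota \big( \overline\iota \mu \frown_{g^{-1}V} g^\ast o_p \big)
\;=\; \underline\iota \; \G(V) \; \overline\iota \, \mu . \qedhere
\]
\end{proof}

\begin{prop}
\label{prop:interleaving}
For each $0 < \delta \leq 1$, there is an $\epsilon > 0$ with the following property.
If a constructible map $g$ is $\epsilon$-close to $f$, then there are arrows
$$\alpha_{U,V} : \F(U) \to \G(V), \qquad \text{for all regions } U, V \text{ with } V^\delta \subseteq U,$$
that are compatible with restriction in $U$ and in $V$.
\end{prop}
\begin{proof}
Given $r > 0$, the $f$-basic regions of diameter at most $r$ cover $M$.
By Lebesgue's covering lemma, there is an $s \in (0, r]$ such that every set of diameter at most $3s$
lies in one of them.
So every nonempty set $W$ of diameter at most $s$ satisfies $W^s \subseteq B \subseteq W^r$
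for some $f$-basic $B$.
Apply this with $r = \delta$ to get $s = \eta$, and then with $r = \eta$ to get $s = \epsilon$.

Now let $g$ be $\epsilon$-close to $f$.
Call a region \emph{small} if it is $g$-basic and has diameter at most $\epsilon$.
The small regions form a basis, and for each small $W$ there are $f$-basic regions $B_1$ and $B_2$ with
$$W^\epsilon \subseteq B_1 \subseteq W^\eta \subseteq B_2 \subseteq W^\delta .$$
For a region $U \supseteq W^\delta$, define $\alpha_{U,W}$ as the composite
\begin{equation}
\label{eq:alpha}
\F(U) \longrightarrow \F(B) \xrightarrow{\ \iota_{B,W}\ } \G(W),
\qquad \text{where $B$ is $f$-basic and } W^\eta \subseteq B \subseteq U.
\end{equation}
Such a $B$ exists, namely $B_2$.
Every such $B$ contains $B_1$, so the composite equals $\F(U) \to \F(B_1) \to \G(W)$
and does not depend on $B$.
If we enlarge $U$ or shrink $W$, then the same $B$ still serves.
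Hence these arrows are compatible with restriction.

For an arbitrary region $V$ with $V^\delta \subseteq U$, Proposition \ref{prop:gluing}(a) glues the arrows
$\alpha_{U,W}$, over all small $W \subseteq V$, to an arrow $\alpha_{U,V}$.
By the uniqueness in that proposition, compatibility with restriction can be tested on small regions,
where we have just checked it.
\end{proof}

Give the set $\mathfrak{W}(X,M)$ of constructible maps the Whitney topology.
A basis consists of the sets of maps whose graphs lie in a given open subset of $X \times M$.

\begin{thm}[{\cite[Theorem 9.1]{MP}}]
\label{thm:main}
Let $f \in \mathfrak{W}(X,M)$ have bisheaf $\F$, and let $\Sigma$ be the dilation of any triangulation
$K$ that refines the stratification of $f$.
There is an open neighborhood $\mathcal U$ of $f$ such that, for each $g \in \mathcal U$ with bisheaf $\G$,
there are canonical maps of constructible bisheaves
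$$\F \leftarrow \Sigma^\star \F \to \G .$$
\end{thm}
\begin{proof}
Fix $0 < \delta < (m+1)^{-2}$, and take $\epsilon$ from Proposition \ref{prop:interleaving}.
Let $\mathcal U$ consist of the constructible maps that are $\epsilon$-close to $f$.
It is open, since these are the maps whose graphs lie in $\big\{ (x,p) \;\big|\; \|f(x) - p\| < \epsilon \big\}$.

Let $g \in \mathcal U$.
Every $K^2$-basic open $W$ satisfies $W^\delta \subseteq \st \lambda(\tau_W)$ by Proposition \ref{prop:margin}.
So Proposition \ref{prop:interleaving} provides arrows
$$\Sigma^\star \F(W) = \F\big(\st \lambda(\tau_W)\big) \to \G(W)$$
that are compatible with restriction.
By Proposition \ref{prop:gluing}(b), they define a bisheaf map $\Sigma^\star \F \to \G$.
The case $g = f$ gives $\Sigma^\star \F \to \F$.

To see that the maps are canonical, suppose two choices $(\delta, \eta, \epsilon)$ and
$(\delta', \eta', \epsilon')$ both apply to $g$, with $\eta \leq \eta'$.
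On a region that is small for both, any $B$ allowed in \eqref{eq:alpha} by the second choice is allowed
by the first.
These regions form a basis, so the two bisheaf maps are equal.
\end{proof}

\begin{rmk}
These are the maps described in \cite{MP}.
When $g = f$, every arrow in \eqref{eq:alpha} is a restriction, so the left-hand map is that of
\cite[Proposition 8.2]{MP}.
For the right-hand map, note that $\alpha_{B,V} = \iota_{B,V}$ whenever $B$ is $f$-basic, $V$ is $g$-basic,
and $V^\delta \subseteq B$, because the two agree on small regions.
Suppose, as in \cite{MP}, that $\st \lambda(\tau)$ lies in an $f$-basic region $B$ and that restriction
identifies the values of $\F$ on the two.
Under this identification, our arrow to $\G(V)$, for a $g$-basic $V \subseteq \st \tau$, is the
arrow $\iota_{B,V}$ used there.
\end{rmk}

\begin{corr}
In the setting of Proposition \ref{prop:interleaving}, the image of $\F(U)$ is a subquotient of the
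image of $\G(V)$.
\end{corr}
\begin{proof}
The map $\underline\alpha_{U,V}$ takes the image of $\G(V) \circ \overline\alpha_{U,V}$
onto the image of $\F(U)$.
\end{proof}

The stability of isobisheaf stacks \cite[Corollary 9.2]{MP} is obtained by applying a functor to the two
maps of Theorem \ref{thm:main}, and that deduction is unchanged.
Like the original, the theorem is local.
The number $\epsilon$ depends on $f$, and we do not estimate it.

\section{Examples}
\label{sec:examples}

We close with two examples, which show that neither the margin nor the homotopy can be left out.
In both, $M = \Sspace^1$ and $j = 0$.

\begin{ex}
\label{ex:margin}
Let $f$ be the inclusion of a closed arc $X$, and let $g$ be $f$ followed by a small nonzero rotation.
Near one end of $X$, there is an open arc $V$ that lies in $f(X)$ and misses $g(X)$.
Then $\F(V)$ is an isomorphism $\Zspace \to \Zspace$, while $\G(V)$ is the map $0 \to 0$.
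There is no arrow $\F(V) \to \G(V)$, and hence no bisheaf map $\F \to \G$.
\end{ex}

\begin{ex}
Let $X = \Sspace^1$, let $f$ be the identity, and let $g$ be a reflection with a fixed point $p$.
Take $B = V$ to be a short open arc that is symmetric about $p$.
Then $g^{-1}V = f^{-1}B$, so inclusion induces the identity on both homology groups.
But $g^\ast o_p = -f^\ast o_p$, so the isomorphisms $\F(B)$ and $\G(V)$ differ by a sign.
An inclusion of preimages by itself therefore need not give an arrow.
\end{ex}

\begin{thebibliography}{99}

\bibitem{CSEH}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
Stability of persistence diagrams.
\emph{Discrete Comput. Geom.} 37 (2007), 103--120.

\bibitem{Curry}
J.~Curry.
\emph{Sheaves, Cosheaves and Applications}.
PhD thesis, University of Pennsylvania, 2014. arXiv:1303.3255.

\bibitem{FK}
P.~Franek and M.~Kr\v{c}\'al.
On computability and triviality of well groups.
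\emph{Discrete Comput. Geom.} 56 (2016), 126--164. arXiv:1501.03641.

\bibitem{Goresky}
R.~M. Goresky.
Triangulation of stratified objects.
\emph{Proc. Amer. Math. Soc.} 72 (1978), 193--200.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{KS}
M.~Kashiwara and P.~Schapira.
Persistent homology and microlocal sheaf theory.
\emph{J. Appl. Comput. Topol.} 2 (2018), 83--113. arXiv:1705.00955.

\bibitem{MacLane}
S.~Mac Lane.
\emph{Categories for the Working Mathematician}, second edition.
Springer, 1998.

\bibitem{MP}
R.~MacPherson and A.~Patel.
Persistent local systems.
\emph{Adv. Math.} 386 (2021), 107795. arXiv:1805.02539.

\bibitem{Milnor}
J.~Milnor.
On spaces having the homotopy type of a CW-complex.
\emph{Trans. Amer. Math. Soc.} 90 (1959), 272--280.

\bibitem{NP}
V.~Nanda and A.~Patel.
Canonical stratifications along bisheaves.
arXiv:1812.05593, 2018.

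\bibitem{OS}
A.~Onus and P.~Skraba.
Persistent local systems of periodic spaces.
arXiv:2505.13051, 2025.

\end{thebibliography}

\end{document}
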